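\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\sign}{sign}

\title[Edge contraction and the distance matrix of a tree]{Edge contraction and the determinant of the distance matrix of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas proved the Graham--Pollak formula combinatorially, by counting non-intersecting paths in auxiliary networks. We prove their theorem with a short sign-reversing involution defined on the tree itself: either two paths exchange their endpoints across an edge, or that edge is contracted. The same involution proves both of their deformations of the formula.
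\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree with $n\ge 2$ vertices, vertex set $V$ and edge set $E$. Its \emph{distance matrix} $M(T)$ has as $(i,j)$ entry the length $d(i,j)$ of the path from $i$ to $j$. Graham and Pollak \cite{GP} found in 1971 that, whatever the shape of the tree,
\begin{equation}\label{eq:GP}
\det M(T)=(-1)^{n-1}(n-1)2^{n-2}.
\end{equation}

Several short proofs by linear algebra are known \cite{GP,YY06,ZD,DY}. The first combinatorial proof is due to Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas \cite{FPSAC,BEGLR}. They expand the determinant as a signed count of \emph{catalysts}, which are families of $n$ paths with one marked step on each. They group the catalysts by their multiset of marks, called an \emph{arrowflow}. There are $(n-1)2^{n-2}$ \emph{unital} arrowflows, in each of whose classes all catalysts but one cancel. The classes of the remaining, \emph{zero-sum}, arrowflows cancel entirely.

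The unital case takes up six sections of their paper \cite[\S\S6--10 and \S12]{BEGLR}. For each unital arrowflow the tree is embedded in the plane, its vertices are blown up, and two line digraphs are joined into a network. The catalysts are lifted to this network, the Lindstr\"om--Gessel--Viennot Lemma is applied, and a flow computation shows that only one path system is non-intersecting. The extension to principal minors by Guti\'errez and Lillo \cite{GL} relies on the same networks, and we know of no other combinatorial proof.

We show that the networks can be dispensed with. Since $n$ marks are spread over $n-1$ edges, some edge carries at most one of them as soon as $n\ge3$. Exchanging the endpoints of two paths across that edge cancels every catalyst, except those in which the edge is itself one of the paths. For these, we contract the edge and start again.

Section~\ref{sec:catalysts} gives the definitions and derives \eqref{eq:GP} from the following result, which is \cite[Thm.~A]{BEGLR} in its involutive form. Section~\ref{sec:involution} contains its entire proof.

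\begin{mainthm}\label{thm:A}
Let $A$ be an arrowflow on $T$ and $C(A)$ its class of catalysts. There is a sign-reversing involution $\varphi_A$ on $C(A)$ with no fixed point if $A$ is zero-sum, and with exactly one fixed point $\kappa_A$ if $A$ is unital. The permutation of $\kappa_A$ is an $n$-cycle. Consequently,
\[
\sum_{\kappa\in C(A)}\sign(\kappa)=
\begin{cases}
(-1)^{n-1}&\text{if $A$ is unital,}\\
0&\text{if $A$ is zero-sum.}
\end{cases}
\]
\end{mainthm}

Section~\ref{sec:deformations} deals with deformations. Formula \eqref{eq:GP} has versions with weights on the edges \cite{BKN} or on the arcs \cite{BLP09,ZD}, as well as $q$-analogues \cite{BLP06,YY07}. Choudhury and Khare \cite{CK} unified them, and their formula for the determinant was extended in \cite{BEGLR} as follows. Attach commuting variables $x_{ij},y_{ij},z_{ij}$ to each arc (oriented edge) $ij$ of $T$. The \emph{marked distance matrix} $M'(T)$ has entries
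\[
d'(i,j)=\sum_{k=0}^{d-1}x_{i_0i_1}\cdots x_{i_{k-1}i_k}\;y_{i_ki_{k+1}}\;z_{i_{k+1}i_{k+2}}\cdots z_{i_{d-1}i_d},
\]
where $i_0i_1\cdots i_d$ is the path from $i$ to $j$. For $e\in E$, let $D(e)$ be the set of the $n-2$ arcs obtained by orienting every other edge away from $e$. By following the weights through our involution we recover the other two main results of \cite{BEGLR}. (On the orientation in the first one, see Remark~\ref{rem:orientation}.)

\begin{mainthm}\label{thm:B}
If $x_{ij}x_{ji}=1$ for every edge $\{i,j\}$, then
\[
\det M'(T)=(-1)^{n-1}\sum_{e=\{a,b\}\in E}y_{ab}y_{ba}\prod_{ij\in D(e)}(y_{ij}x_{ji}+y_{ji}z_{ij}).
\]
\end{mainthm}

\begin{mainthm}\label{thm:C}
Write $e^+$ and $e^-$ for the two orientations of an edge $e$. Let $M_G(T)$ be the specialization of $M'(T)$ at $x_{e^\pm}=x_e^{\pm1}$ and $y_{e^\pm}=\alpha_e(z_{e^\pm}-x_e^{\pm1})$. Then
\[
\det M_G(T)=(-1)^{n-1}\sum_{e\in E}\alpha_e^2(z_{e^+}-x_e)(z_{e^-}-x_e^{-1})\prod_{f\ne e}\alpha_f(z_{f^+}z_{f^-}-1).
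\]
\end{mainthm}

The three theorems, and the notions of catalyst and arrowflow, belong to \cite{BEGLR}. So does the exchange of two origins across an edge that carries no mark \cite[\S5]{BEGLR}, together with the fact that it preserves weights \cite[\S11]{BEGLR}. Edges that carry no mark are contracted in \cite{GL}, as a preparation for the networks. Our contribution is the treatment of an edge that carries exactly one mark. It was guided by the algebraic proofs, as explained in Section~\ref{sec:closing}. No result from the literature is used in the proofs below.

\section{Catalysts, arrowflows and the Graham--Pollak formula}\label{sec:catalysts}

Each edge $\{a,b\}$ \emph{supports} two arcs, $ab$ and $ba$. A \emph{marked path} is a triple $(i,ab,j)$ such that the arc $ab$ is a step of the path from $i$ to $j$. We call $i$ its \emph{origin}, $ab$ its \emph{mark} and $j$ its \emph{terminus}. Because $T$ is a tree,
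\begin{equation}\label{eq:sides}
\parbox{0.8\textwidth}{$(i,ab,j)$ is a marked path if and only if, once the edge $\{a,b\}$ is deleted, $i$ lies in the component of $a$ and $j$ in that of $b$.}
\end{equation}

A \emph{catalyst} is a set of $n$ marked paths in which every vertex occurs once as an origin and once as a terminus. Its \emph{permutation} $\sigma$ sends the origin of each path to its terminus, and its \emph{sign} is the sign of $\sigma$. There are $d(i,j)$ marked paths from $i$ to $j$, so
\begin{equation}\label{eq:expansion}
\det M(T)=\sum_\sigma\sign(\sigma)\prod_{i\in V}d(i,\sigma(i))=\sum_{\kappa\text{ catalyst}}\sign(\kappa).
\end{equation}

An \emph{arrowflow} $A$ is a multiset of $n$ arcs of $T$; we always count its arcs with multiplicity. Its \emph{class} $C(A)$ consists of the catalysts whose multiset of marks is $A$. The arrowflow is \emph{unital} if every edge supports an arc of $A$ and no arc is repeated, and \emph{zero-sum} otherwise. An involution on $C(A)$ is \emph{sign-reversing} if it changes the sign of every catalyst that it does not fix. Only its fixed points then contribute to the signed count of $C(A)$.

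\begin{proof}[Derivation of \eqref{eq:GP} from Theorem~\ref{thm:A}]
A unital arrowflow consists of both arcs of one edge, its \emph{doubled edge}, and of one arc of each of the other $n-2$ edges. Hence there are $(n-1)2^{n-2}$ unital arrowflows. Each of their classes contributes $(-1)^{n-1}$ to \eqref{eq:expansion}, and all other classes contribute $0$.
\end{proof}

\section{The involution}\label{sec:involution}

Let $e=\{u,v\}$ be an edge. To \emph{exchange the origins} $u$ and $v$ in a catalyst is to replace its paths $(u,\gamma,j)$ and $(v,\delta,k)$ by $(v,\gamma,j)$ and $(u,\delta,k)$. To \emph{exchange the termini} $u$ and $v$ is to replace its paths $(j,\gamma,u)$ and $(k,\delta,v)$ by $(j,\gamma,v)$ and $(k,\delta,u)$.

\begin{lem}\label{lem:exchange}
If neither of the two paths involved is marked on $e$, an exchange produces a catalyst with the same arrowflow and the opposite sign. Repeating the exchange restores the original catalyst.
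\end{lem}

\begin{proof}
Deleting an edge other than $e$ does not separate $u$ from $v$, so the new triples are marked paths by \eqref{eq:sides}. The marks are unchanged, and the permutation is composed with the transposition $(u\;v)$. The last assertion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $n$. If $T$ is a single edge $\{a,b\}$, the only catalyst is $\{(a,ab,b),(b,ba,a)\}$. Its permutation is a $2$-cycle, and its arrowflow is the only unital one. We take $\varphi_A$ to be the identity.

Let $n\ge3$. As $n<2(n-1)$, we can fix an edge $e=\{u,v\}$ that supports at most one arc of $A$. If it supports none, then $A$ is zero-sum, and we let $\varphi_A$ exchange the origins $u$ and $v$. By Lemma~\ref{lem:exchange}, this is a sign-reversing involution without fixed points.

Suppose now that $e$ supports exactly one arc of $A$, say $uv$. Each $\kappa\in C(A)$ has exactly one path $P$ marked on $e$. By \eqref{eq:sides}, $P$ neither starts at $v$ nor ends at $u$. There are three cases.
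\begin{enumerate}
\item[(i)] \emph{$P$ does not start at $u$.} Exchange the origins $u$ and $v$.
\item[(ii)] \emph{$P$ starts at $u$ but does not end at $v$.} Exchange the termini $u$ and $v$.
\item[(iii)] \emph{$P=(u,uv,v)$.} Delete $P$ and contract $e$.
\end{enumerate}

In cases (i) and (ii), $P$ is not one of the two paths involved in the exchange. Therefore Lemma~\ref{lem:exchange} applies, and the new catalyst still contains $P$, so it falls under the same case. This defines $\varphi_A$ on these catalysts, and fixes none of them.

For case (iii), let $T'$ be the tree obtained by contracting $e$, and let $A'$ be the arrowflow on $T'$ formed by the $n-1$ arcs of $A$ other than $uv$. It is unital if and only if $A$ is. The paths of $\kappa\setminus\{P\}$ have origins $V\setminus\{u\}$ and termini $V\setminus\{v\}$, and the contraction maps each of these sets bijectively onto the vertex set of $T'$. For a mark not on $e$, the condition in \eqref{eq:sides} holds before the contraction if and only if it holds after it. Hence (iii) is a bijection $\kappa\mapsto\kappa'$ from the catalysts of this case onto $C(A')$.

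On permutations, this bijection merges the consecutive entries $u,v$ of one cycle into a single entry. Thus $\sign(\kappa)=-\sign(\kappa')$, and $n$-cycles correspond to $(n-1)$-cycles. We define $\varphi_A$ in case (iii) by pulling back $\varphi_{A'}$. By induction it is a sign-reversing involution with the required fixed points.
\end{proof}

\begin{ex}
Let $T$ be the path $1234$ and $A=\{12,21,23,43\}$. Writing each path as a word with its mark underlined, the class $C(A)$ consists of
\begin{align*}
\kappa_1&=\{\underline{12},\ \underline{23}4,\ 3\underline{21},\ \underline{43}\}, &\sigma_1&=(1\,2\,4\,3),\\
\kappa_2&=\{\underline{12}3,\ \underline{23}4,\ 3\underline{21},\ \underline{43}2\}, &\sigma_2&=(1\,3)(2\,4),\\
\kappa_3&=\{\underline{12}34,\ \underline{23},\ 3\underline{21},\ \underline{43}2\}, &\sigma_3&=(1\,4\,2\,3).
\end{align*}
Take $uv=43$. Then $\kappa_2$ and $\kappa_3$ fall under case (ii), and are paired by the exchange of the termini $3$ and $4$. The catalyst $\kappa_1$ falls under case (iii). It contracts to $\{\underline{12},\underline{23},3\underline{21}\}$, which is alone in its class, so $\kappa_A=\kappa_1$.
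\end{ex}

\section{Weights and deformations}\label{sec:deformations}

In this section we assume that $x_{ij}x_{ji}=1$ for every edge $\{i,j\}$.

\subsection{The weight of a catalyst}
Let $X(i,j)$ be the product of the $x_\gamma$ over the steps $\gamma$ of the path from $i$ to $j$, with $X(i,i)=1$. Define $Z(i,j)$ likewise from the $z_\gamma$. The \emph{weight} of the marked path $(i,ab,j)$ is $X(i,a)\,y_{ab}\,Z(b,j)$, and the weight $w(\kappa)$ of a catalyst is the product of the weights of its paths. As in \eqref{eq:expansion},
\begin{equation}\label{eq:weighted}
\det M'(T)=\sum_A\sum_{\kappa\in C(A)}\sign(\kappa)\,w(\kappa).
\end{equation}

The proof of Theorem~\ref{thm:A} leaves some freedom in the choice of $e$ when $n\ge 3$. We now choose it as follows, at every stage of the induction. If some edge supports no arc of $A$, we take such an edge. Otherwise all edges but one support exactly one arc. Since $T$ has at least two pendant edges, we can then take $e=\{p,\ell\}$ supporting exactly one arc, with $\ell$ a leaf. In that case $T'$ is just $T$ with $\ell$ deleted, and its arcs keep their variables.

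\begin{prop}\label{prop:weights}
With these choices, $\varphi_A$ preserves weights. If $A$ is unital with doubled edge $f=\{a,b\}$, then
\begin{equation}\label{eq:survivor}
w(\kappa_A)=y_{ab}y_{ba}\prod_{\substack{ij\in D(f)\\ ij\in A}}y_{ij}x_{ji}\prod_{\substack{ij\in D(f)\\ ji\in A}}y_{ji}z_{ij}.
\end{equation}
\end{prop}

\begin{proof}
Both claims are clear for $n=2$. Let $n\ge3$, and argue by induction.

For every vertex $c$, one of the paths from $u$ to $c$ and from $v$ to $c$ extends the other by one step along $e$. Since $x_{uv}x_{vu}=1$, in either case $X(u,c)=x_{uv}X(v,c)$. So an exchange of origins only moves a factor $x_{uv}$ from one path to the other.

Termini are exchanged only when $e=\{p,\ell\}$, between paths whose marks avoid the leaf $\ell$. As $Z(c,\ell)=Z(c,p)z_{p\ell}$ for all $c\ne\ell$, this only moves a factor $z_{p\ell}$ from one path to the other.

In case (iii), exactly one path other than $P$ contains $\ell$. If $p\ell\in A$, it is the path starting at $\ell$, and the contraction removes its unmarked first step $\ell p$. If $\ell p\in A$, it is the path ending at $\ell$, which loses its unmarked last step $p\ell$. Taking the weight of $P$ into account,
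\[
w(\kappa)=w(\kappa')\cdot
\begin{cases}
y_{p\ell}\,x_{\ell p}&\text{if }p\ell\in A,\\
y_{\ell p}\,z_{p\ell}&\text{if }\ell p\in A.
\end{cases}
\]
The factor does not depend on $\kappa$, so $\varphi_A$ preserves weights because $\varphi_{A'}$ does. If $A$ is unital, then $A'$ has the same doubled edge $f$, and deleting $\ell$ removes from $D(f)$ exactly the arc $p\ell$. This gives \eqref{eq:survivor}.
\end{proof}

\subsection{The two formulas}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:weighted}, Theorem~\ref{thm:A} and Proposition~\ref{prop:weights},
\[
\det M'(T)=(-1)^{n-1}\sum_{A\text{ unital}}w(\kappa_A).
\]
A unital arrowflow with doubled edge $f=\{a,b\}$ amounts to an independent choice between $ij$ and $ji$ for each $ij\in D(f)$. The sum of \eqref{eq:survivor} over these choices is $y_{ab}y_{ba}\prod_{ij\in D(f)}(y_{ij}x_{ji}+y_{ji}z_{ij})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
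As in \cite{BEGLR}, we specialize Theorem~\ref{thm:B}. For either orientation $ij$ of an edge $f$, the factor $y_{ij}x_{ji}+y_{ji}z_{ij}$ becomes
\[
\alpha_f\bigl((z_{ij}-x_{ij})x_{ji}+(z_{ji}-x_{ji})z_{ij}\bigr)=\alpha_f(z_{f^+}z_{f^-}-1),
\]
while $y_{e^+}y_{e^-}$ becomes $\alpha_e^2(z_{e^+}-x_e)(z_{e^-}-x_e^{-1})$.
\end{proof}

\begin{rem}\label{rem:orientation}
The statement of \cite[Thm.~B]{BEGLR} has the same factors as Theorem~\ref{thm:B}, but describes the arcs $ij$ as pointing to $e$. This is a slip of notation: the expansion obtained in the proof given there agrees with \eqref{eq:survivor}. The orientation can be checked on the path $123$, where a direct computation gives
\[
\det M'(T)=y_{12}y_{21}(y_{23}x_{32}+y_{32}z_{23})+y_{23}y_{32}(y_{21}x_{12}+y_{12}z_{21}).
\]
\end{rem}

\section{Closing remarks}\label{sec:closing}

With the choices of Section~\ref{sec:deformations}, the cycle of $\kappa_A$ is found by undoing the contractions. Start from the $2$-cycle on the doubled edge and restore the leaves one at a time. Write each leaf $\ell$ just before its neighbor $p$ if $\ell p\in A$, and just after it if $p\ell\in A$. For instance, the running example of \cite{BEGLR} has $A=\{12,21,31,41,25,62,49,47,84\}$. Restoring $3,4,5,6,9,7,8$ in this order gives $(3\,8\,4\,7\,9\,1\,6\,2\,5)$, the cycle obtained there from a depth-first search.

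Our two exchanges are the combinatorial counterparts of subtracting the rows, and the columns, of two adjacent vertices. These operations, applied at a leaf, go back to Graham and Pollak \cite{GP}. Linear algebra also gives the values of the sums in Theorem~\ref{thm:A}. Indeed, by \eqref{eq:weighted} they are the coefficients of $\det M'(T)$ when all $x_\gamma$ and $z_\gamma$ equal $1$, and this determinant was evaluated by Bapat, Lal and Pati \cite{BLP09}. That evaluation does not say which catalysts cancel with which, or which one survives. Cases (i)--(iii) supply this information, and the only fact about determinants that we have needed is their definition.

\begin{thebibliography}{99}

\bibitem{BKN}
R.~Bapat, S.~J. Kirkland and M.~Neumann,
\emph{On distance matrices and Laplacians},
Linear Algebra Appl. \textbf{401} (2005), 193--209.

\bibitem{BLP06}
R.~B. Bapat, A.~K. Lal and S.~Pati,
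\emph{A $q$-analogue of the distance matrix of a tree},
Linear Algebra Appl. \textbf{416} (2006), 799--814.

\bibitem{BLP09}
R.~B. Bapat, A.~K. Lal and S.~Pati,
\emph{The distance matrix of a bidirected tree},
Electron. J. Linear Algebra \textbf{18} (2009), 233--245.

\bibitem{FPSAC}
E.~Briand, L.~Esquivias, \'A.~Guti\'errez, A.~Lillo and M.~Rosas,
\emph{Determinant of the distance matrix of a tree},
S\'em. Lothar. Combin. \textbf{91B} (2024), Art.~29.

\bibitem{BEGLR}
E.~Briand, L.~Esquivias-Quintero, \'A.~Guti\'errez, A.~Lillo and M.~Rosas,
\emph{Non-intersecting paths and the determinant of the distance matrix of a tree},
arXiv:2407.01227.

\bibitem{CK}
P.~N. Choudhury and A.~Khare,
\emph{Distance matrices of a tree: two more invariants, and in a unified framework},
European J. Combin. \textbf{115} (2024), 103787.

\bibitem{DY}
Z.~Du and J.~Yeh,
\emph{Another simple proof of Graham and Pollak's theorem},
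Discrete Math. \textbf{343} (2020), 111994.

\bibitem{GP}
R.~L. Graham and H.~O. Pollak,
\emph{On the addressing problem for loop switching},
Bell System Tech. J. \textbf{50} (1971), 2495--2519.

\bibitem{GL}
\'A.~Guti\'errez and A.~Lillo,
\emph{Principal minors of the distance matrix of a tree},
arXiv:2407.01966.

\bibitem{YY06}
W.~Yan and Y.-N. Yeh,
\emph{A simple proof of Graham and Pollak's theorem},
J. Combin. Theory Ser. A \textbf{113} (2006), 892--893.

\bibitem{YY07}
W.~Yan and Y.-N. Yeh,
\emph{The determinants of $q$-distance matrices of trees and two quantities relating to permutations},
Adv. in Appl. Math. \textbf{39} (2007), 311--321.

\bibitem{ZD}
H.~Zhou and Q.~Ding,
\emph{The distance matrix of a tree with weights on its arcs},
Linear Algebra Appl. \textbf{511} (2016), 365--377.

\end{thebibliography}

\end{document}
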